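\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\prt}{\mathrm{par}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ind}{\mathrm{ind}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Coloring the algebraic hypergraphs\footnote{2020 AMS subject classification 03E35, 03E25, 14P10, 05C15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Delta$ be a $\sigma$-algebraic hypergraph of arity at most $k$ on $\R^n$. We prove a dichotomy. Either every countable coloring of $\Delta$ yields in ZF+DC a Sierpi\'nski covering of the plane, or it is consistent with ZF+DC, relative to an inaccessible cardinal, that $\Delta$ has countable chromatic number, there is no such covering, and the rational distance graph on $\R^{2nk}$ has uncountable chromatic number. An algebraic criterion decides between the two cases. Every hypergraph which can be countably colored in ZFC falls under the second.
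\end{abstract}

\section{Introduction}

Let $n\geq 1$ and $k\geq 2$ be numbers. A hypergraph $\Delta$ on $\R^n$ is \emph{$\sigma$-algebraic of arity at most $k$} if it is given by countably many real polynomials $\phi(u_1,\dots,u_l)$, where $2\leq l\leq k$ and each $u_i$ is an $n$-tuple of variables. Its hyperedges are the sets of $l$ distinct points which in some order form a zero of one of the polynomials. A countable coloring is a map to $\omega$ which is constant on no hyperedge. The basic example is the graph $\Gamma_n$ of pairs at rational distance, which Komj\'ath \cite{komjath} colored in ZFC. Zapletal \cite{distance} showed that in ZF+DC a countable coloring of $\Gamma_n$ does not yield one of $\Gamma_{n+1}$. Our first theorem says that every algebraic coloring theorem of ZFC has such a limit to its strength.

\begin{theorem}
\label{main1}
Let $\Delta$ be a $\sigma$-algebraic hypergraph of arity at most $k$ on $\R^n$ which has countable chromatic number in some generic extension where the Continuum Hypothesis fails. Relative to an inaccessible cardinal, it is consistent with ZF+DC that the chromatic number of $\Delta$ is countable and that of $\Gamma_{2nk}$ is not.
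\end{theorem}

\noindent For graphs this is proved in \cite{distance}, with the sharp dimension $n+1$; see also \cite{solovay2}. For larger arities, coloring posets have been built one class at a time: for redundant hypergraphs \cite{redundant}, rectangles \cite{krull}, equilateral triangles \cite{equilateral}, and planar isosceles triangles \cite{zhou}. In ZFC, Schmerl \cite{avoidable, schmerl} determined which algebraic hypergraphs are countably chromatic, and Zapletal \cite{krull} asked whether there is a similar classification in ZF+DC. Theorem~\ref{main1} follows from a dichotomy of this kind, which covers all $\sigma$-algebraic hypergraphs of bounded arity.

A \emph{pattern} is a list $(i_1,j_1),\dots,(i_l,j_l)$ of distinct pairs which, viewed as a bipartite graph between rows $i$ and columns $j$, has no cycle. A \emph{forest grid} in $\Delta$ consists of a pattern, one of the defining polynomials $\phi$, and a Nash (analytic and semialgebraic) map $g\colon I_0\times I_1\to\R^n$ on a product of open intervals, such that neither partial derivative of $g$ is identically zero and
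\[
\phi\bigl(g(x_{i_1},y_{j_1}),\dots,g(x_{i_l},y_{j_l})\bigr)=0\quad\text{for all }x_i\in I_0,\ y_j\in I_1.
\]
This is a special case of Schmerl's immersions of templates. Its existence is a $\Sigma^1_1$ property of the coefficients, hence absolute. For example, the identity map gives a forest grid for planar right triangles. A \emph{Sierpi\'nski covering} is a map $f\colon\R\to\R^\omega$ such that of any two distinct reals, one is listed by the value of $f$ at the other. In ZFC its existence is equivalent to the Continuum Hypothesis.

\begin{theorem}
\label{main2}
Let $\Delta$ be a $\sigma$-algebraic hypergraph of arity at most $k$ on $\R^n$.
\begin{enumerate}
\item (ZF+DC) If $\Delta$ has a forest grid and a countable coloring, then there is a Sierpi\'nski covering.
\item If $\Delta$ has no forest grid, then from an inaccessible cardinal there is a model of ZF+DC in which $\Delta$ has a countable coloring, there is no Sierpi\'nski covering, and every partition of $\R^{2nk}$ into countably many pieces has a piece which realizes all sufficiently small distances and a piece which contains an isosceles triangle.
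\end{enumerate}
\end{theorem}

\noindent The second item applies to isosceles triangles in all dimensions. It also applies to many hypergraphs whose colorability in ZFC is equivalent to the Continuum Hypothesis. One instance is Kunen's partition theorem \cite{kunen}.

\begin{corollary}
\label{kunencor}
Let $n\geq 1$. Relative to an inaccessible cardinal, it is consistent with ZF+DC that $\R^n$ is a countable union of sets in which no distance occurs twice, while $\R^{8n}$ is not even a countable union of sets without isosceles triangles.
\end{corollary}

\noindent The dimension $2nk$ cannot be replaced by $n+1$. Example~\ref{linesexample} is a hypergraph of arity four on $\R^6$ with no forest grid whose colorings yield colorings of $\Gamma_7$. In particular, the word ``hypergraph'' in Theorem 1.2 of the first arXiv version of \cite{distance} must be read as ``graph'', which is the case defined and proved there. We do not know the optimal dimension.

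\begin{question}
What is the least dimension which can replace $2nk$ in Theorem~\ref{main2}?
\end{question}

\noindent The model is a $\sigma$-closed extension of the Solovay model, analyzed in the manner of Larson and Zapletal \cite{gst}. Schmerl's colorings come from a transcendence basis, which is too strong for us since it colors every $\Gamma_d$. We force a substitute, called a scaffold. It tolerates algebraic dependencies which no small tuple of reals can detect. These dependencies prevent a coloring of $\Gamma_{2nk}$, and a hyperedge of $\Delta$ is too small to notice them. The use of Nash maps as colors is Schmerl's idea, and the duplication argument in Proposition~\ref{sphereprop} is adapted from \cite{distance}. The set theoretic notation follows \cite{jech}.

\section{Scaffolds}

Fix a number $m\geq 2$ and a countable real closed field $F_*\subset\R$. For a set $A$ of reals, $\cl(A)$ is the real closed field generated by $A\cup F_*$. Juxtaposition denotes union, and tuples are often identified with their ranges. We write $A\perp_KB$ if $A$ and $B$ are algebraically independent over $\cl(K)$. Symmetry, monotonicity and transitivity of this relation are used without comment, as are the following facts.

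\begin{fact}
\label{basicfact}
Let $K\subset\R$ be a real closed field.
\begin{enumerate}
\item For every finite tuple $a$ there is a finite $c\subset K$ with $a\perp_cK$.
\item Extensions of $K$ inside $\R$ which are independent over $K$ are linearly disjoint over $K$.
\item If $y\in\cl(Kx)$, then $y=g(x)$ for a Nash map $g$ over $K$ defined near $x$. A Nash function over $K$ on a box which vanishes at a point with coordinates algebraically independent over $K$ vanishes identically.
\item If $M_0,M_1$ are mutually generic extensions of $M$, then $\R\cap M_0\perp_{\R\cap M}\R\cap M_1$.
\end{enumerate}
\end{fact}

\noindent Item (2) holds because these extensions of $K$ are regular. For (3) see \cite{bcr}. Item (4) is the case of algebraic sets in the result of \cite[Section 2]{distance} that mutually generic extensions are mutually Noetherian.

Fix a Borel bijection between $\R$ and $\R^\omega$, so that a real can enumerate a countable set of reals.

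\begin{definition}
A \emph{scaffold} is a countable set $B$ of reals, called \emph{nodes}, with the following structure. Each node $b$ enumerates a real closed field $L_b\supseteq F_*$. The nodes are divided into \emph{hubs} and \emph{bridges}. They form a forest in which each edge joins a hub to a bridge and each bridge has exactly two neighbors. Each \emph{tree} (component) $C$ has a countable ordinal \emph{rank} and a set $\pred(C)$ of nodes from trees of smaller rank.

Write $L(N)=\cl(\bigcup_{b\in N}L_b)$ and $E_C=L(\pred(C))$. If $b,v\in C$ are adjacent, $C_{bv}$ is the component of $b$ after the edge $bv$ is removed. For every tree $C$ we require:
\begin{enumerate}
\item[(S1)] $E_C\subsetneq L_b$ and $\pred(C)\subseteq L_b$ for all $b\in C$;
\item[(S2)] $L(C)\perp_{E_C}L(N)$, where $N$ is the union of all other trees of rank at most that of $C$;
\item[(S3)] $L(C_{bv})\perp_{L_v}L(C_{vb})$ for all adjacent $b,v\in C$;
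\item[(S4)] if $e\in C$ is a bridge with neighbor $v$, $K\supseteq E_C$ is a countable real closed field with $K\perp_{E_C}L_eL_v$, and $u\in\cl(KL_e)^m$, then $u\perp_KL_v$.
\end{enumerate}
A scaffold $B'$ \emph{extends} $B$ if $B\subseteq B'$, the hubs, bridges and edges of $B$ are those induced from $B'$, and distinct trees of $B$ lie in distinct trees of $B'$, with the same ranks and the same sets $\pred$.
\end{definition}

\noindent The union of a countable chain of scaffolds is a scaffold, since dependence has finite character.

Choose a root in each tree. For $b\in C$, let $T_b\subset L_b$ be a transcendence basis of $L_b$ over the field of the parent of $b$, or over $E_C$ if $b$ is the root. In a scaffold every $T_b$ is nonempty. This follows from (S1) and from (S4) with $K=E_C$, which gives $L_e\cap L_v=E_C$.

\begin{proposition}
\label{basisprop}
Assume (S1), and make any choice of roots and bases. Then (S2) and (S3) hold if and only if the sets $T_b$ are disjoint and their union is algebraically independent over $F_*$. In this case the union is a transcendence basis of $L(B)$ over $F_*$.
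\end{proposition}

\begin{proof}
Assume (S2) and (S3). Among finitely many nodes, take one, $b$, in a tree of the largest rank, and as far from the root of that tree as possible. By (S3) and (S2), $T_b$ is algebraically independent over the fields of all the others. Induction gives the independence of the union.

Conversely, by induction on rank, $E_C$ is algebraic over the bases of smaller rank, and $L(C)$ is algebraic over $E_C$ and the bases in $C$. This gives (S2) and the last sentence. Let $b$ be a child of $v$, and let $T'$ be the union of the bases in $C_{bv}\setminus\{b\}$. Then $L(C_{bv})=\cl(L_bT')\subseteq\cl(L_vT_bT')$, and $T_bT'$ is algebraically independent over $L(C_{vb})$. So $L(C_{bv})$ and $L(C_{vb})$ are independent both over $L_v$ and over $L_b$.
\end{proof}

\noindent Axiom (S4) spreads from an edge to the two sides of that edge.

\begin{proposition}
\label{cutprop}
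Let $e\in C$ be a bridge with neighbor $v$. Let $K\supseteq E_C$ be a countable real closed field with $K\perp_{E_C}L(C)$. Every tuple $u$ of at most $m$ elements of $\cl(KL(C_{ev}))$ satisfies $u\perp_KL(C_{ve})$.
\end{proposition}

\begin{proof}
Choose a finite $t\subset L(C_{ev})$, algebraically independent over $L_e$, with $u\subset\cl(KL_et)$. By (S3) and the assumption on $K$, the set $t$ is algebraically independent over $KL_eL_v$. Thus (S4) applies to $\cl(Kt)$ and gives $u\perp_{Kt}L_v$. Since $t\perp_KL_v$, we get $u\perp_KL_v$. Finally, (S3) gives $u\perp_{KL_v}L(C_{ve})$.
\end{proof}

\noindent Bridges come from generic Lenz configurations. Let $\kappa$ be inaccessible and let $W$ be the derived Solovay model \cite[Theorem 26.14]{jech}. An \emph{intermediate model} is a generic extension of $V$ inside $W$ by a poset of size less than $\kappa$. The reals of such a model form a countable set in $W$. From now on we work in $W$.

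Put $d=2m$. For $\eps>0$, consider the pairs $e=(S_0,S_1)$ of concentric $(m-1)$-spheres in $\R^d$ which span orthogonal affine subspaces and whose squared radii add up to $\eps^2$. Let $Y_\eps$ be the manifold of triples $(e,x_0,x_1)$ with $x_i\in S_i$. Note that $\|x_0-x_1\|=\eps$.

Let $M$ be an intermediate model containing $\eps$, and let $(e,x_0,x_1)\in Y_\eps$ be Cohen generic over $M$. Let $H_0,H_1$ be mutually generic over $M[e,x_0,x_1]$ for a poset in $M$ of size less than $\kappa$. We call this a \emph{spherical configuration} over $M$. Write $F$, $L_*$, $L_i$ and $F_i$ for the sets of reals of $M$, $M[e]$, $M[x_i]$ and $M[x_i][H_i]$ respectively.

\begin{proposition}
\label{sphereprop}
In a spherical configuration:
\begin{enumerate}
\item each $x_i$ is a Cohen generic point of $\R^d$ over $M$;
\item $L_*\perp_{L_0}F_0$, \ $L_1\perp_{L_*}F_0$, \ and $F_1\perp_{L_1}F_0L_*$;
\item if $K\supseteq F$ is countable and real closed, $K\perp_FL_*L_i$, and $u\in\cl(KL_*)^m$, then $u\perp_KL_i$;
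\item $L_*\cap L_i=F$ and $F_0\cap F_1=F$.
\end{enumerate}
\end{proposition}

\begin{proof}
The projection to $x_i$ commutes with translations, so it is open. This gives (1). By the Kuratowski--Ulam theorem, $x_0\in S_0$ and $x_1\in S_1$ are mutually Cohen generic over $M[e]$. The three statements in (2) are therefore instances of Fact~\ref{basicfact}(4), over $M[x_0]$, $M[e]$ and $M[x_1]$ respectively.

For (3), suppose that $u\not\perp_Ka$ for a finite tuple $a\subset L_i$. Write $a=\alpha(x_i)$ for a Borel map $\alpha$ coded in $M$. The ideal of polynomials over $L_*$ vanishing at $a$ is finitely generated, so it belongs to $M[e]$. Some relatively open $O\subset S_i$ forces $\alpha(\dot x_i)$ to have this ideal. Take $y_0,\dots,y_m\in O$ mutually Cohen generic over an intermediate model containing $M[e]$ and $K$, and put $a_j=\alpha(y_j)$.

An affinely independent tuple of $m+1$ points of $S_i$ determines $e$ continuously, and the tuples which arise in this way form an open subset of $(\R^d)^{m+1}$. So $y_0,\dots,y_m$ are mutually Cohen generic points of $\R^d$ over $M$, and $a_0,\dots,a_m$ are independent over $F$. Moreover $K\perp_{L_*}a_0\dots a_m$ and $K\perp_FL_*$. Hence $a_0,\dots,a_m$ are independent over $K$.

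Both $a$ and $a_j$ are independent from $\cl(KL_*)$ over $L_*$. By Fact~\ref{basicfact}(2) they have the same ideal over $\cl(KL_*)$, so $u\not\perp_Ka_j$ for every $j$. Since the $a_j$ are independent over $K$, adjoining them one at a time lowers the transcendence degree of $u$ at each of $m+1$ steps. This is impossible for an $m$-tuple.

For (4), apply (3) with $K=F$ to get $L_*\cap L_i=F$. By (2), $F_0\cap F_1\subseteq L_1\cap F_0\subseteq L_1\cap L_*$.
\end{proof}

\noindent Let $\bar B\in M$ be a scaffold with $L(\bar B)=F$, and let $\rho$ be the least ordinal above all its ranks. For $x$ Cohen generic over $M$, an extension of $\bar B$ is \emph{planted at $x$} if it has a hub with field $\R\cap M[x]$ whose tree is disjoint from $\bar B$, has rank $\rho$, and has $\pred$ equal to $\bar B$.

\begin{proposition}
\label{amalgamprop}
In a spherical configuration, let $B_i\in M[x_i][H_i]$ be an extension of $\bar B$ planted at $x_i$, for $i=0,1$. Then some scaffold extends both $B_0$ and $B_1$.
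\end{proposition}

\begin{proof}
Let $b_i\in B_i$ be the hub with field $L_i$. Root the trees which meet $\bar B$ inside $\bar B$, in the same way on both sides, and root the tree of $b_i$ at $b_i$. Choose the bases so that they agree on $\bar B$. The bases in $\bar B$ form a transcendence basis of $F$, so no node of $B_i\setminus\bar B$ has its field inside $F$. As $F_0\cap F_1=F$, it follows that $B_0\cap B_1=\bar B$.

Each tree of $B_i$ meets $\bar B$ in at most one tree of $\bar B$. So $B_0\cup B_1$ is a forest in which distinct trees of either $B_i$ stay apart. Add a new bridge $b_*$ with field $L_*$, adjacent to $b_0$ and $b_1$. It joins two trees which are disjoint from $\bar B$ and have the same rank and the same set $\pred$. So the previous sentence about forests remains true. Axiom (S1) is clear, and (S4) for the new edges is Proposition~\ref{sphereprop}(3).

Root the joined tree at $b_0$ and list the bases in four blocks:
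\begin{enumerate}
\item the bases in $B_0$;
\item a basis of $L_*$ over $L_0$;
\item a basis of $L_1$ over $L_*$;
\item the bases in $B_1\setminus(\bar B\cup\{b_1\})$.
\end{enumerate}
The first block is an algebraically independent subset of $F_0$. The last is a subset of $F_1$ algebraically independent over $L_1$. By Proposition~\ref{sphereprop}(2), each block is algebraically independent over the preceding ones. Proposition~\ref{basisprop} gives (S2) and (S3).
\end{proof}

\section{A preservation theorem}

The amalgamation in Proposition~\ref{amalgamprop} is the only feature of our poset needed to keep $\Gamma_d$ uncountably chromatic. We isolate it in a definition.

\begin{definition}
Let $P$ be a $\sigma$-closed poset of hereditarily countable sets, definable in $W$ from parameters in $V$. It is \emph{$m$-spherical} if for every $p\in P$ and every real $z$ there are an intermediate model $M\ni z$ and a map $x\mapsto O_x$, definable from parameters in $M$, such that:
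\begin{enumerate}
\item for each $x\in\R^d$ Cohen generic over $M$, $O_x$ is a nonempty open set of conditions below $p$;
\item in every spherical configuration over $M$, any two conditions $q_i\in O_{x_i}\cap M[x_i][H_i]$, $i=0,1$, are compatible.
\end{enumerate}
\end{definition}

\noindent Given $f\colon\R^d\to(\R^d)^\omega$, call a pair of distinct points \emph{free} if neither is listed by the value of $f$ at the other.

\begin{theorem}
\label{preservation}
The following holds in every $m$-spherical extension of $W$. For all $c\colon\R^d\to\omega$ and $f\colon\R^d\to(\R^d)^\omega$ there is a color $j$ such that every sufficiently small $\eps>0$ is the distance of a free pair of points of color $j$.
\end{theorem}

\begin{proof}
The extension satisfies DC and has no new reals. If the statement fails, there are names $\dot c,\dot f$, a condition $p$, and a sequence of countable sets $A_j$ of positive reals accumulating at $0$, such that $p$ forces that no free pair of color $j$ has its distance in $A_j$. Let $z$ be a real which codes this sequence and from which, with parameters in $V$, both names are definable. Take $M$ and $x\mapsto O_x$ as in the definition.

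Choose $x$ Cohen generic over $M$, and choose $q\in O_x$ forcing $\dot c(x)=j$ and $\dot f(x)=y$ for some $j$ and $y$. Both $q$ and $y$ belong to a model $M[x][H]$, where $H$ is generic for $\mathrm{Coll}(\omega,\lambda)$ and $\lambda<\kappa$. By the homogeneity of the Levy collapse, there are an open ball $U\subset\R^d$, a condition $s\in\mathrm{Coll}(\omega,\lambda)$, and names $\dot q,\dot y\in M$ with the following property. For every pair $(x,H)$ generic over $M$ with $x\in U$ and $s\in H$, the value of $\dot q$ belongs to $O_x$ and forces that $\dot c(x)=j$ and that $\dot f(x)$ is the value of $\dot y$.

Pick $\eps\in A_j$ smaller than the radius of $U$. Take a spherical configuration for $\eps$ with $x_0,x_1\in U$ and $s\in H_0\cap H_1$. Evaluate the names on both sides to get $q_i,y_i\in M[x_i][H_i]$. Since $F_0\cap F_1=F$, the sequence $y_0$ does not list $x_1$, and $y_1$ does not list $x_0$. A common lower bound of $q_0$ and $q_1$ forces $\{x_0,x_1\}$ to be a free pair of color $j$ at distance $\eps$. This is a contradiction.
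\end{proof}

\begin{corollary}
\label{prescor}
In every $m$-spherical extension of $W$ there is no Sierpi\'nski covering. Moreover, every partition of $\R^d$ into countably many pieces has a piece realizing all sufficiently small distances and a piece containing an isosceles triangle.
\end{corollary}

\begin{proof}
A Sierpi\'nski covering, transferred to $\R^d$ by a bijection, has no free pair. The statement on distances is immediate. If no piece contains an isosceles triangle, then each point $x$ has at most two points of its own piece at any given distance. Let $f(x)$ list those at rational distances, using the lexicographic order. This contradicts the theorem.
\end{proof}

\section{A coloring poset}

Fix $n\geq 1$ and $k\geq 2$, and let $m=nk$.

\begin{theorem}
\label{posettheorem}
There is an $m$-spherical poset $P$ which adds a map from $\R^n$ to a countable set with the following property. If $l\leq k$ and a polynomial $\phi(u_1,\dots,u_l)$ over $F_*$ vanishes at $l\geq 2$ distinct points of the same color, then $\phi$ has a forest grid.
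\end{theorem}

\subsection{Presentations}

With a transcendence basis, each point has a finite support. In a scaffold the fields of adjacent nodes may depend on each other in infinitely many ways. We therefore record their dependence only to a finite depth, which suffices for $k$ points.

\begin{definition}
Let $B$ be a scaffold and $w\in L(B)^n$. A \emph{presentation} of $w$ consists of a finite set $D\subseteq B$ meeting each tree in a connected set, together with the following data for each tree $C$ which meets $D$:
\begin{itemize}
\item a set $\prt(C)\subseteq\pred(C)\cap D$;
\item for each $b\in D\cap C$, finite tuples $a_b^0,\dots,a_b^J$ from $L_b$, each an initial segment of the next, where $J=J_C=k|D\cap C|$.
\end{itemize}
Let $\pi_C$ be the concatenation of the tuples $a_v^0$ for $v\in\prt(C)$. A node $b\in D\cap C$ is \emph{terminal} if it has at most one neighbor in $D$, belongs to no set $\prt(C')$, and is not the hub of a two-element set $D\cap C$. No two terminal nodes are adjacent. Put $a_b=a_b^{J-1}$ for terminal $b$, and $a_b=a_b^J$ otherwise. We require:
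\begin{enumerate}
\item[(P1)] the coordinates of $w$ belong to $\cl(a_b^0:b\in D)$;
\item[(P2)] $(a_b^J:b\in D\cap C)\perp_{\pi_C}E_C$;
\item[(P3)] if $b,v\in D$ are adjacent and $j<J$, then $a_b^j$ is independent from $L_v$ over $a_v^{j+1}$;
\item[(P4)] if $b$ is terminal and $R=(a_v:v\in D,\ v\neq b)$, then $a_b$ is independent from $R$ over the tuples $a_v$ of the nonterminal nodes, and $w\notin\cl(R)^n$.
\end{enumerate}
\end{definition}

\noindent A presentation remains one in every extension of the scaffold.

\begin{proposition}
\label{presentationprop}
Every $w\in L(B)^n$ has a presentation.
\end{proposition}

\begin{proof}
Well-order the trees by $\prec$, compatibly with rank. Write $L_{\prec C}$ for the field generated by the trees before $C$. We treat a $\prec$-decreasing, hence finite, sequence of trees. At each stage $h^0$ denotes the tuples $a_b^0$ chosen so far. There are also finitely many pending \emph{requests}, each consisting of a node and a finite subset of its field.

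Stop if no request is pending and $w\subset\cl(h^0)$. Otherwise let $C$ be the least tree such that all requested nodes lie in trees $\preceq C$ and $w\subset\cl(h^0L(C)L_{\prec C})$. Let $N\subseteq C$ be an inclusion-minimal finite connected set which contains the requested nodes of $C$ and satisfies $w\subset\cl(h^0L(N)L_{\prec C})$. It is nonempty by the choice of $C$. Put $D\cap C=N$.

Choose $a_b^0$ for $b\in N$ so that they contain the requested sets and $w$ is algebraic over them together with $h^0L_{\prec C}$. The requests in $C$ are now met. Use Fact~\ref{basicfact}(1) repeatedly to choose $a_b^1,\dots,a_b^J$ satisfying (P3). Use it once more to find a finite $\prt(C)\subseteq\pred(C)$ and finite subsets of the fields of its members over which all these tuples are independent from $E_C$. Add these subsets as new requests, and continue. At the end, (P1)--(P3) hold.

For (P4), let $b\in N\subseteq C$ be terminal. Let $h$ consist of all the tuples chosen before $C$ was treated, and let $h^0$ be as at that stage. Put $K=\cl(L(N\setminus\{b\})L_{\prec C})$, so that $R\subset\cl(hK)$.

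Consider a tree $C'$ treated before $C$. By (P2) and (S2), its tuples are independent from $L_{\prec C'}$ over $\pi_{C'}$. Since $b$ was not requested, $\pi_{C'}$ consists of elements of $K$ and of tuples chosen between the stages of $C'$ and $C$. By transitivity, $h\perp_KL_b$.

If $b$ has a neighbor $v\in N$, then $a_b\perp_{a_v}L_v$ by (P3), and $L_b\perp_{L_v}K$ by (S2) and (S3). If $N=\{b\}$, then $a_b\perp_{\pi_C}E_C$ and $L_b\perp_{E_C}K$. So $a_b$ is independent from $hK$ over $a_v$ or over $\pi_C$. These tuples belong to nonterminal nodes, which proves the first half of (P4).

Finally, $w\subset\cl(h^0KL_b)$ and $h\perp_{h^0K}L_b$. If $w\subset\cl(hK)$, it would follow that $w\subset\cl(h^0K)$, contrary to the minimality of $N$.
\end{proof}

\subsection{The poset}

Besides a scaffold, the poset adds two classical objects. One is a set mapping in the style of Kuratowski \cite{kuratowski}. The other is a decomposition of the complete graph on $\R$ into countably many forests, as in Erd\H{o}s and Kakutani \cite{ek}. The use of an ideal of small sets of colors for such decompositions comes from \cite{gst}.

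\begin{definition}
A condition $p\in P$ consists of a scaffold $B_p$ and the following data on the field $F_p=L(B_p)$:
\begin{enumerate}
\item[(A)] a presentation of each point of $F_p^n$;
\item[(B)] an injective map $U\mapsto(\pr(U),\ind(U))$, assigning to each finite $U\subset F_p$ with $|U|\geq 2$ a two-element subset of $U$ and a natural number;
\item[(C)] a map $\chi\colon[F_p]^2\to\omega$ with no monochromatic cycle.
\end{enumerate}
We put $q\leq p$ if $B_q$ extends $B_p$, the data of $q$ extend those of $p$, and in $q$:
\begin{enumerate}
\item[(i)] $\pr(U)\subset F_p$ implies $U\subset F_p$;
\item[(ii)] a $\chi$-monochromatic path with both ends in $F_p$ lies in $F_p$;
\item[(iii)] for each $x\in F_q\setminus F_p$, the colors of the monochromatic paths from $x$ to $F_p$ form a set of asymptotic density zero.
\end{enumerate}
\end{definition}

\noindent The relation $\leq$ is transitive, and the union of a countable descending chain is a lower bound. For (iii), note that by (ii) a monochromatic path from $x$ to $F_p$ stays inside the first condition of the chain which contains $x$. There is clearly a condition with the empty scaffold. For countable objects, being a condition and the relation $\leq$ are absolute between intermediate models and $W$. Indeed, (S4) is $\Pi^1_1$ in an enumeration, and the other requirements are Borel.

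\begin{proposition}
\label{completionprop}
Let $p_0,p_1\leq p$ satisfy $F_{p_0}\cap F_{p_1}=F_p$. If a scaffold $B$ extends $B_{p_0}$ and $B_{p_1}$, then $p_0$ and $p_1$ have a common lower bound with scaffold $B$.
\end{proposition}

\begin{proof}
The data of $p_0$ and $p_1$ agree where both are defined. Proposition~\ref{presentationprop} supplies the missing presentations.

Call a finite subset of $L(B)$ \emph{new} if it is contained in neither $F_{p_0}$ nor $F_{p_1}$. Every new set $U$ with $|U|\geq 2$ contains a new pair. Take such a pair as $\pr(U)$, and give distinct indices to distinct new sets. Injectivity and (i) follow from (i) for $p_0,p_1\leq p$.

Give the new pairs pairwise distinct $\chi$-colors, the $j$-th one at least $2^j$. In doing so, avoid the density zero sets which (iii) attaches to the ends of the pair lying in $F_{p_0}\setminus F_p$ or $F_{p_1}\setminus F_p$.

Fix a color and $i\in\{0,1\}$. By (ii) for $p_0,p_1\leq p$, the old edges of this color form a forest, and their paths between points of $F_{p_i}$ stay in $F_{p_i}$. At most one new edge has this color. One of its ends lies in a component of the old forest which misses both $F_{p_i}$ and the other end. So (C) and (ii) survive. For (iii), a path from $x\notin F_{p_i}$ to $F_{p_i}$ either has one of the colors given to new pairs, or begins with a path in $p_{1-i}$ from $x$ to $F_p$. Both kinds of colors form sets of density zero.
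\end{proof}

\begin{corollary}
\label{extensioncor}
Let $p\in P$, and let $L\supsetneq F_p$ be a countable real closed field containing $B_p$. Then some $q\leq p$ has $F_q=L$. Its scaffold is obtained by adding one isolated hub with field $L$, with $\pred$ equal to $B_p$, and with the least rank above all ranks in $B_p$.
\end{corollary}

\begin{proof}
The enlarged structure is a scaffold. Apply the proposition with $p_0=p_1=p$.
\end{proof}

\begin{corollary}
\label{sphericalcor}
The poset $P$ is $m$-spherical.
\end{corollary}

\begin{proof}
Given $p$ and $z$, choose an intermediate model $M$ of the Continuum Hypothesis which contains $z$ and in which $p$ is countable. Inside $M$, use Corollary~\ref{extensioncor} to build a descending $\omega_1$-chain below $p$ whose fields exhaust the reals. In $W$ the chain is countable, so its union $\bar p\in M$ is a condition, and $F_{\bar p}=\R\cap M$.

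Let $O_x$ be the set of all $q\leq\bar p$ whose scaffold is planted at $x$. This set is open, and it is nonempty by Corollary~\ref{extensioncor}. The required compatibility follows from Propositions~\ref{sphereprop}(4), \ref{amalgamprop} and~\ref{completionprop}.
\end{proof}

\subsection{Proof of Theorem~\ref{posettheorem}}

By Corollary~\ref{extensioncor}, the generic filter gives every $w\in\R^n$ a presentation, and it defines $\pr$, $\ind$ and $\chi$ on all reals. We turn the presentation of $w$ into a color.

By Fact~\ref{basicfact}(3) there are Nash maps over $F_*$, defined on open sets, which give the following \emph{rules}.
\begin{enumerate}
\item[(R0)] $w$ is a function of $(a_b^0:b\in D)$.
\item[(R1)] For $b\in D\cap C$ and $j<J$, the tuple $a_b^j$ is a function of $\pi_C$ and $t$. Here $t$ is a subtuple of $a_b^j$ which is a transcendence basis of it over $\cl(\pi_C)$. By (P2), $t$ is algebraically independent over $E_C$.
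\item[(R2)] For adjacent $b,v\in D$ and $j+1<J$, the tuple $a_b^j$ is a function of $a_v^{j+1}$ and $t$. Here $t$ is a subtuple of $a_b^j$ which is a transcendence basis of it over $\cl(a_v^{j+1})$. By (P3), $t$ is algebraically independent over $L_v$.
\end{enumerate}

A \emph{run} is a sequence of at most $k(|D|+1)$ applications of these maps. In each application, $t$ is replaced by fresh variables. Each other argument is taken from an earlier output which stands for the tuple in question or for an extension of it. If every variable is given the value of the entry which it replaces, the run returns the true tuples. So each run is a Nash map near that point. There are finitely many runs. Choose a rational interval around each entry of each $a_b$, so small that every run is defined whenever its variables range over the corresponding intervals.

The \emph{address} of a node of $D$ is its position in the increasing enumeration of $D$. The color of $w$ consists of the following information, expressed in terms of addresses:
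\begin{enumerate}
\item[(C1)] the forest on $D$, its hubs and bridges, the sets $\prt(C)$, and the lengths of the tuples; also, for each edge in $D$, whether its hub is the smaller of the two neighbors of its bridge;
\item[(C2)] pairwise disjoint rational intervals, one around each node of $D$;
\item[(C3)] for each $b\in D\cap C$, positions in the enumeration $b$ of the entries of $a_b$ and of the members of $\prt(C)$, which exist by (S1);
\item[(C4)] the rules, and the intervals around the entries;
\item[(C5)] if the set $U$ of terminal nodes has at least two elements, the addresses of the members of $\pr(U)$ and the numbers $\ind(U)$ and $\chi(\pr(U))$.
\end{enumerate}
The possible colors form a countable set. We take the first one in a fixed enumeration which fits $w$, so no choice is involved.

Suppose now that $w_1,\dots,w_l$ are distinct points of the same color with $\phi(w_1,\dots,w_l)=0$. Let $D_1,\dots,D_l$ be their sets of nodes. Work inside one condition $p$ of the generic filter whose field contains these points and nodes.

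\begin{claim}
\label{shareclaim}
A node common to $D_i$ and $D_{i'}$ has the same address, the same tuple $a_b$, and the same set $\prt(C)$ in both presentations. If the two presentations have the same terminal nodes, then $i=i'$.
\end{claim}

\begin{proof}
The first sentence follows from (C2) and (C3). For the second, we show by downward induction on rank that $D_i$ and $D_{i'}$ agree in each tree. They agree on the terminal nodes. They agree on members of the sets $\prt(C')$, by the induction hypothesis and the first sentence. The only other possible end of a component is the hub of a two-element component, and (C1) recovers it from its bridge. The remaining nodes lie on the unique paths between the ends. So the nodes agree, hence so do the tuples, and $w_i=w_{i'}$ by (R0).
\end{proof}

\noindent A \emph{cluster} is a component of the graph formed by all nodes and edges lying inside some $D_i$. The clusters are disjoint connected subsets of trees, and $D_i$ meets at most one cluster in each tree. By Claim~\ref{shareclaim}, all presentations meeting a given cluster in $C$ have the same set $\prt(C)$ and the same number $J$. The cluster has at most $J$ nodes.

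List the clusters as $N_1,\dots,N_s$ in order of nondecreasing rank, in such a way that a single edge separates $N_j$ from all earlier clusters in its tree. This is possible because among two or more disjoint connected subsets of a tree, some one is separated from the others by an edge.

Now form a run, treating the clusters in this order. Root each cluster. Compute $a_b^{J-1}$ for the root by (R1). Compute $a_b^{J-1-r}$ for a node at depth $r$ from its parent by (R2). Finally, compute each $w_i$ by (R0). Every application involves the nodes of a single $D_i$.

The result is a Nash map $\Psi=(\Psi_1,\dots,\Psi_l)$ over $F_*$ on a box. Its variables come in blocks $t_1,\dots,t_s$, one for each cluster. At their actual values $t_1^*,\dots,t_s^*$ it returns $(w_1,\dots,w_l)$. We note two properties.
\begin{enumerate}
\item[(a)] If $N_j\subseteq C$, then $t_j^*\subset L(N_j)$ is algebraically independent over $E_C$. This follows from (R1), (R2) and (S3).
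\item[(b)] $\Psi_i$ depends only on the blocks of the clusters which meet $D_i$. Indeed, the outputs of a cluster depend on its own block and on the outputs at the members of $\prt(C)$, and those nodes belong to every $D_i$ which meets the cluster.
\end{enumerate}

\begin{claim}
\label{identityclaim}
The function $\phi\circ\Psi$ vanishes on the whole box.
\end{claim}

\begin{proof}
We show by downward induction on $j$ that $\phi\circ\Psi(t_1^*,\dots,t_j^*,\tau)=0$ for all values $\tau$ of the later blocks. The case $j=s$ is the assumption. Assume the statement for $j$, and let $N_j\subseteq C$. By continuity, it is enough to free the $j$-th block when $\tau$ is algebraically independent over $F_p$.

Let $K$ be the real closed field generated by $E_C$, by $\tau$, and by the blocks $t^*_{j'}$ with $j'<j$ whose clusters are not in $C$. By (S2), $K\perp_{E_C}L(C)$. By (a), $t_j^*$ is then algebraically independent over $K$.

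Split the points $\Psi_i(t_1^*,\dots,t_j^*,\tau)$ into two tuples. The tuple $u$ consists of those for which $D_i$ meets $N_j$, and $u'$ consists of the rest. By (b), $u=\psi(t_j^*)$ for a Nash map $\psi$ over $K$. Also by (b), $u'$ does not depend on the $j$-th block, and it is algebraic over $K$ and the fields of the earlier clusters in $C$.

We have $u\perp_Ku'$. This is trivial if there are no earlier clusters in $C$. Otherwise an edge separates them from $N_j$. Both $u$ and $u'$ have at most $nk=m$ real coordinates, so Proposition~\ref{cutprop} applies to whichever lies on the side of the bridge.

Write $\phi(\cdot,u')=\sum_r c_r\phi_r(\cdot)$, where the $\phi_r$ are polynomials over $K$ and the $c_r\in K(u')$ are linearly independent over $K$. By linear disjointness, $\phi_r(u)=0$ for every $r$. Thus $\phi_r\circ\psi$ vanishes at $t_j^*$, and so it vanishes identically by Fact~\ref{basicfact}(3). Hence $\phi(\psi(t_j),u')=0$ for all $t_j$. This is the statement for $j-1$.
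\end{proof}

\noindent It remains to extract the grid. Let $U_i$ be the set of terminal nodes of $D_i$. By Claim~\ref{shareclaim} these sets are pairwise distinct, so their common size is not zero.

Suppose first that the size is at least two. Write $\pr(U_i)=\{b_i,b'_i\}$, where all $b_i$ have one address and all $b'_i$ another. By (B) and (C5) these $l$ pairs are distinct, and by (C) they form a forest. So they form a pattern, with rows $b_i$ and columns $b'_i$.

We deform the presentation of $w_1$. Write $b=b_1$ and $b'=b'_1$, and let $K$ be the real closed field generated by the tuples $a_v$ for $v\in D_1\setminus\{b,b'\}$. By (P4), $a_b\perp_Ka_{b'}$. Take transcendence bases $\sigma\subseteq a_b$ and $\sigma'\subseteq a_{b'}$ over $K$. Express $a_b$ as a Nash function of $\sigma$, and $a_{b'}$ as a Nash function of $\sigma'$, both over $K$. Let $\sigma$ and $\sigma'$ vary near their actual values, keep the other tuples fixed, and define the varying point $w$ by (R0). Since $\sigma\sigma'$ is algebraically independent over $K$, all rules remain true. For small variations, all entries also stay in their intervals.

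By (P4), $w_1$ is algebraic neither over $K\sigma'$ nor over $K\sigma$. So $w$ has a nonzero partial derivative with respect to some coordinate $x$ of $\sigma$, and with respect to some coordinate $y$ of $\sigma'$. These derivatives are nonzero at the actual point, by Fact~\ref{basicfact}(3). Freeze the other coordinates at their actual values. We obtain Nash maps $a_b(x)$, $a_{b'}(y)$ and $g(x,y)$ on small intervals, and neither partial derivative of $g$ is identically zero.

Choose any numbers $x_{b_i}$ and $y_{b'_i}$ in these intervals, one for each node. Attach $a_b(x_{b_i})$ to the node $b_i$ and $a_{b'}(y_{b'_i})$ to the node $b'_i$. To every other node of $\bigcup_iD_i$, attach the tuple which has the same address in the presentation of $w_1$. All rules then hold on each $D_i$. If we read the variables of $\Psi$ off the attached tuples, the run therefore reproduces these tuples, and $\Psi_i=g(x_{b_i},y_{b'_i})$. By Claim~\ref{identityclaim}, $g$ is a forest grid for $\phi$.

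If $U_i=\{b_i\}$ for all $i$, then the nodes $b_i$ are distinct. The same argument with one variable gives a nonconstant Nash curve $g_0$ such that $\phi(g_0(x_1),\dots,g_0(x_l))=0$ for all $x_1,\dots,x_l$. Then $g(x,y)=g_0(x+y)$, on suitable intervals, is a forest grid with any pattern. Together with Corollary~\ref{sphericalcor}, this proves Theorem~\ref{posettheorem}.

\section{Forest grids}

\begin{proof}[Proof of Theorem~\ref{main2}]
For (2), let $F_*$ contain the coefficients of the polynomials defining $\Delta$, and force over $W$ with the poset of Theorem~\ref{posettheorem}. The extension satisfies ZF+DC, because the poset is $\sigma$-closed. By absoluteness $\Delta$ still has no forest grid, so the generic map is a countable coloring of $\Delta$. Corollary~\ref{prescor} gives the remaining statements, as $d=2nk$.

For (1), let $g$ be a forest grid whose pattern has $r$ rows and columns in total. The equations $g(x,y)=g(x',y)$, $g(x,y)=g(x,y')$ and $g(x,y)=g(x',y')$ define closed nowhere dense sets. By Mycielski's theorem there are Cantor sets $X\subset I_0$ and $Y\subset I_1$ such that $g$ is injective on $X\times Y$. A countable coloring of $\Delta$ thus splits $X\times Y$ into countably many bipartite graphs, none of which contains a copy of the pattern with rows in $X$ and columns in $Y$.

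Let $A_0$ be one of these graphs. Obtain $A_{j+1}$ from $A_j$ by deleting all edges at vertices of degree less than $r$. A vertex on an edge of $A_{j+1}$ has at least $r$ neighbors in $A_j$. If $A_r$ were nonempty, we could complete the pattern to a bipartite tree and embed it greedily in $A_0$. So $A_r$ is empty.

Charge each edge to an end which caused its deletion, preferring the end in $X$. Each vertex is charged with finitely many edges, and we list them in the order of the reals. Doing this for all colors, we attach to each $x\in X$ a sequence in $Y$ and to each $y\in Y$ a sequence in $X$. For every pair $(x,y)$, one member is listed by the sequence of the other. Identify both $X$ and $Y$ with $\R$ and interleave the two sequences. The result is a Sierpi\'nski covering.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Theorem~\ref{main2}(1), $\Delta$ has no forest grid in the given extension, and hence none in the ground model. Apply Theorem~\ref{main2}(2).
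\end{proof}

\begin{proof}[Proof of Corollary~\ref{kunencor}]
Let $\Delta$ be given by the equations $\|u-v\|^2=\|u'-v'\|^2$ and $\|u-v\|^2=\|u-v'\|^2$, so that $k=4$. Suppose that it has a forest grid $g$.

For two entries of the pattern, let their \emph{difference} consist of the pair of their rows, if these are distinct, and the pair of their columns, if these are distinct. Identifying the variables in the difference on one side of the equation makes that side zero, so it makes the other side zero too. Since $g$ depends on both variables, the two sides have the same difference. In the equation with three points, this makes the entries for $v$ and $v'$ equal. In the equation with four points, it makes the four entries a cycle. Both are impossible, so Theorem~\ref{main2}(2) applies.
\end{proof}

\noindent We finish with the example announced in the introduction.

\begin{example}
\label{linesexample}
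There is a $\sigma$-algebraic hypergraph $\Delta$ of arity four on $\R^6$ with no forest grid, such that in ZF+DC a countable coloring of $\Delta$ yields a countable coloring of $\Gamma_7$.
\end{example}

\begin{proof}
Call points $(a,A),(b,B)\in\R^3\times\R^3$ \emph{aligned} if $B-A=a\times b$. Distinct aligned points have $a\neq b$, and any two points of the line through them are aligned. Call such lines \emph{special}. Three pairwise aligned points satisfy $a\times b+b\times c+c\times a=0$, so they lie on one special line.

If a special line passes through $((\alpha_1,\alpha_2,0),A)$ and its projection to the first factor has direction $(\delta_1,\delta_2,1)$, assign to it
\[
z=\frac{(\delta_1,\delta_2,\alpha_1,\alpha_2,A)}{1+\delta_1^2+\delta_2^2}\in\R^7.
\]
Assign $z=0$ to the other special lines. In terms of two distinct points of the line, $z$ is a polynomial map divided by $\|b-a\|^2$. Let $\Delta$ consist of the quadruples made of two aligned pairs whose lines have values of $z$ at a positive rational distance. This hypergraph is $\sigma$-algebraic.

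By the inverse function theorem, there is a continuous choice of a special line $\ell_z$ with value $z$, for $z$ in a ball around $0$. Given a countable coloring of $\Delta$, color $z$ by the least color which occurs infinitely often on $\ell_z$. This colors $\Gamma_7$ on the ball, and countably many translates of the ball cover $\R^7$.

Suppose that $g=(a,A)$ is a forest grid, for the rational distance $q>0$. If one of the two pairs uses two different columns, then each curve $g(x,\cdot)$ consists of pairwise aligned points and so lies on a special line. If both pairs use two different columns, give all row variables one generic value. The two lines then coincide, contradicting $q>0$. The same argument applies with rows and columns interchanged.

In the remaining case one pair lies in a row and the other in a column. Then $A_x=a\times a_x$ and $A_y=a\times a_y$. Comparing the mixed derivatives gives $a_x\times a_y=0$. So the row line and the column line through a generic point coincide, which again contradicts $q>0$.
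\end{proof}

\end{document}
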